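\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,mathrsfs,fullpage}
\def\dd#1{{\,\mathrm d}#1}
\def\ve{\varepsilon}
\def\ee{\mathrm{e}}
\def\one{\mathbf{1}}
\def\bP{\mathbf{P}}\def\bQ{\mathbf{Q}}\def\bT{\mathbf{T}}
\def\bR{\mathbf{R}}\def\bI{\mathbf{I}}
\def\bF{\mathbf{\Phi}}\def\bPi{\mathbf{\Pi}}\def\bD{\mathbf{\Delta}}
\def\cK{\mathcal{K}}\def\cC{\mathcal{C}}\def\sP{\mathscr{P}}
\def\Cov{\operatorname{Cov}}\def\Res{\operatorname*{Res}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}{Definition}

\title{Asymptotic variance of random digital search trees\\
for biased and Markov sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hwang, Fuchs and Zacharovas gave an explicit Fourier expansion for the
variance of the total path-length of symmetric digital search trees. We
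extend it to all finite memoryless sources and to irreducible Markov
sources without deterministic transitions, with explicit coefficients and
a power-saving error. For periodic sources the variance is $cn\log n$ plus
$n$ times a periodic function. For aperiodic sources one expects
$cn\log n+Cn+o(n)$. We prove that this holds if and only if an explicit
Diophantine condition is met. The condition holds for algebraic
probabilities and for almost every biased coin, but for a residual set of
coins the remainder after $cn\log n$ is not even $O(n)$. It is always
$o(n\sqrt{\log n})$, and this bound is best possible. In the symmetric
case, the known triple series are reduced to elementary double series.
\end{abstract}

\section{Introduction}

The total path-length $X_n$ of a digital search tree (DST) on $n$ keys is
the cost of building the tree. It also governs the number of phrases in
the Lempel--Ziv parsing. Its variance is much smaller than its second
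moment, so several leading terms cancel when the variance is computed.
This paper determines what remains when the keys are biased or have
memory.

\paragraph{The symmetric case.}
For unbiased bits, $\mathbb{V}(X_n)$ is asymptotic to $n$ times a periodic
function of $\log n$. This was proved by Kirschenhofer, Prodinger and
Szpankowski \cite{KPS}. Hwang, Fuchs and Zacharovas \cite{HFZ} found a much
shorter form of the periodic function and reduced the error to $O(1)$.
Their normalization of the Laplace transform uses the fact that both
subtrees are rescaled by the same factor, and they left the asymmetric
case aside.

\paragraph{The expected pattern.}
For bits with probabilities $p$ and $q=1-p$, experience with digital trees
suggests that
\begin{equation}\label{pattern}
 \frac{\mathbb{V}(X_n)}{n}=c\log n+C+\varpi(\log n)+o(1),
\end{equation}
where $\varpi$ is periodic, and vanishes when $\log p/\log q$ is
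irrational. See \cite{FHZ} for this pattern in the context of tries. We
compute $C$ and $\varpi$, and we determine exactly when \eqref{pattern} is
true. It is not always true.

\paragraph{An additional term.}
Let $f$ and $D$ be the mean and the variance of the path-length when the
number of keys is Poisson. As in \cite{HFZ}, the variance is close to
$D(n)-nf'(n)^2$. Each nonzero root $\rho$ of $p^{1+s}+q^{1+s}=1$
contributes a multiple of $n^{1+\rho}\log n$ to both terms. The two
contributions cancel if $\Re\rho=0$. If $\Re\rho$ is about $-\zeta^2$,
with $\zeta$ small, then a fraction of order $\zeta$ survives. At
$\log n\approx\zeta^{-2}$ it amounts to about $n|\Gamma(-\rho)|/\zeta$.
Thus \eqref{pattern} depends on whether the roots approach the imaginary
axis faster than the Gamma function decays.

\paragraph{Organization of this paper.}
Section~\ref{sec-dst} states the main results and proves the general
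expansion. Section~\ref{sec-aper} analyzes the additional term, and
Section~\ref{sec-mem} treats memoryless sources in more detail.
Table~\ref{tab} lists the possible behaviors.

\begin{table}[!h]
\begin{center}
\begin{tabular}{|l|l|}\hline
Source & $\mathbb{V}(X_n)-\sigma^2h^{-3}n\log n$\\ \hline\hline
periodic & $n(C+\varpi(\log n))+O(n^{1-\delta})$\\ \hline
aperiodic, $\Omega^*=0$ & $Cn+o(n)$\\ \hline
aperiodic, $0<\Omega^*<\infty$ & $O(n)$, with no limit after division by $n$\\ \hline
aperiodic, $\Omega^*=\infty$ & $o(n\sqrt{\log n})$, but not $O(n)$\\ \hline
\end{tabular}
\end{center}
\caption{\emph{The four regimes, all of which occur for binary memoryless
sources. The index $\Omega^*$ is defined in \eqref{Omega}.}}\label{tab}
\end{table}

\section{Digital search trees}\label{sec-dst}

\subsection{Sources and trees}

A \emph{source} is a finite, strongly connected directed graph on the
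states $1,\dots,d$, with loops and multiple edges allowed. Each edge $e$
has a probability $0<p_e<1$, and these sum to one over the edges leaving
each state. Put $p_*=\max p_e$. A key is an infinite random walk from a
fixed initial state. Memoryless sources are the case $d=1$. A Markov chain
of finite order is obtained by taking its contexts as states.

In a DST \cite{CE}, the first key is stored at the root. The other keys
are sent to subtrees according to their first edge, which is then deleted,
and the subtrees are built in the same way. Let $X_n^{(a)}$ be the sum of
the depths of the nodes for $n$ independent keys started at $a$. Then
$X_0^{(a)}=0$ and
\begin{equation}\label{rec}
 X_{n+1}^{(a)}\stackrel{d}{=}n+\sum_{e:a\to b}X^{(b)}_{N_e},
\end{equation}
where $(N_e)$ is multinomial with parameters $n$ and $(p_e)$, and the
summands are independent given $(N_e)$. Here $\sum_{e:a\to b}$ runs over
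all edges leaving $a$, with $b$ the endpoint of $e$.

We drop the superscript and treat means, variances and generating
functions as vectors indexed by $a$. Products of vectors are
componentwise, and a scalar stands for that multiple of
$\one=(1,\dots,1)^{\mathsf T}$. Implied constants depend on the source.
The symbol $\ve$ denotes an arbitrarily small positive number, not always
the same.

\paragraph{Entropy and covariance.}
Let $\boldsymbol\pi$ be the stationary row vector. For a function $x$ on
the edges, put
$\langle x\rangle=\sum_a\boldsymbol\pi_a\sum_{e:a\to b}p_ex_e$. A
\emph{coboundary} is a function of the form $(e:a\to b)\mapsto v_b-v_a$.
By irreducibility, there is exactly one function $x^\circ$ that differs
from $x-\langle x\rangle$ by a coboundary and satisfies
$\sum_{e:a\to b}p_ex^\circ_e=0$ for all $a$. Define
\[
 \Cov(x,y)=\langle x^\circ y^\circ\rangle,\qquad
 \ell_e=\log(1/p_e),\qquad h=\langle\ell\rangle,\qquad
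 \sigma^2=\Cov(\ell,\ell).
\]
For $d=1$, $\Cov$ is the ordinary covariance under $(p_e)$.

\paragraph{Periodicity.}
Fix a spanning tree of the underlying undirected graph, and let $\cC$ be
the set of the remaining edges. Identify $\mathbb{R}^{\cC}$ with the
functions that vanish on the tree. Write
$\ell_e=\bar\ell_e+\psi_b-\psi_a$ with $\bar\ell\in\mathbb{R}^{\cC}$ and
$\psi_1=0$. For $d=1$ this is just $\bar\ell=\ell$ and $\psi=0$.

The source is \emph{periodic} if $\bar\ell=\omega k_*$ for some $\omega>0$
and some primitive $k_*\in\mathbb{Z}^{\cC}$, and \emph{aperiodic}
otherwise. If $\sigma=0$, then $\ell-h$ is a coboundary, so $\bar\ell/h$
is integral and the source is periodic. For $k\in\mathbb{Z}^{\cC}$, let
\[
 \gamma(k)=\frac{2\pi\langle k\rangle}{h},\quad
 \theta(k)=\gamma(k)\bar\ell-2\pi k,\quad
 \zeta(k)=\sqrt{\Cov(\theta(k),\theta(k))},\quad
 \kappa(k)=\Cov(\ell,\theta(k)).
\]
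Then $\langle\theta(k)\rangle=0$ and $|\kappa(k)|\le\sigma\zeta(k)$. The
form $\Cov$ is positive definite on
$\{x\in\mathbb{R}^{\cC}:\langle x\rangle=0\}$, because a coboundary that
vanishes on the tree is zero. Hence $\zeta(k)\asymp\|\theta(k)\|$. The
source is aperiodic exactly when $\zeta(k)>0$ for all $k\ne0$.

\subsection{Known and new results for the total path-length}

\paragraph{Known results.}
For unbiased bits, the main theorem of \cite{HFZ} is
\begin{equation}\label{hfz}
 \mathbb{V}(X_n)=n\bigl(C_{kps}+\varpi_{kps}(\log_2n)\bigr)+O(1),
\end{equation}
with the constant and the Fourier coefficients given by triple series. For
biased bits, Jacquet and Szpankowski \cite{JS95} obtained the leading term
$\sigma^2h^{-3}n\log n$ and the central limit theorem. The remainder in
their variance estimate is usually quoted as $O(n)$. For binary Markov
sources, Leckey, Neininger and Szpankowski \cite{LNS} obtained the leading
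term for tries with remainder $O(n\sqrt{\log n})$. Their method also
applies to DSTs \cite{Leckey}. Flajolet, Roux and Vall\'ee \cite{FRV}
related the error terms in the \emph{expected values} of trie parameters
to Diophantine properties of the source. We know of no earlier
determination of the second-order term of $\mathbb{V}(X_n)$ for asymmetric
DSTs.

\paragraph{A general expansion.}
Define the matrices
\[
 \bP(s)=\Bigl(\sum_{e\text{ from }a\text{ to }b}p_e^{1+s}\Bigr)_{a,b},\quad
 \bF(s)=\bI-\bP(s),\quad
 \bQ(s)=\lim_{j\to\infty}\bF(s+j)\cdots\bF(s+1).
\]
In the row-sum norm, $\|\bP(s)\|\le p_*^{\Re s}$ for $\Re s\ge0$. So $\bQ$
and $\bQ^{-1}$ are analytic and bounded in $\Re s\ge-1+\ve$, and
$\bQ(s-1)=\bQ(s)\bF(s)$. Put
\begin{align*}
 E(s)&=\bQ(s)^{-1}\bQ(0)\one,\qquad
 \beta(s)=(1+s)\bQ(s)\bP(s)E(s-1),\\
 U(s)&=-2E(s)+\frac1{1+s}\Bigl(E(s)+2\bQ(s)^{-1}
       \sum_{j\ge1}\bigl(\beta(s+j)-\beta(j)\bigr)\Bigr).
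\end{align*}
Both $E$ and $U$ are analytic and bounded in $\Re s\ge-1+\ve$. Also
$E(s)=\bF(s)E(s-1)$, $E(0)=\one$ and $U(0)=-\one$. We shall see that the
Poisson generating function of the mean is
\begin{equation}\label{fseries}
 f(z)=\sum_{j\ge1}E(j-1)\frac{(-z)^{j+1}}{(j+1)!}.
\end{equation}
Let
\begin{align*}
 J(s)&=\int_0^\infty f'(z)^2z^{-2-s}\dd z,\qquad
 W(s)=\Gamma(2+s)\bQ(s)J(s)&&(-1<\Re s<1),\\
 M(s)&=\frac{\bQ(s)^{-1}}{2\Gamma(2+s)}\int_{-\infty}^\infty
   \frac{W(s-\frac12+iy)}{\cosh\pi y}\dd y&&(-\tfrac12<\Re s<1).
\end{align*}
The two kernels that determine the variance are
\[
 L(s)=-\Gamma(-s)\bF(s)^{-1}E(s),\qquad
 K(s)=\bF(s)^{-1}\bigl(2L(s)-\Gamma(-s)U(s)+M(s)\bigr).
\]

Fix a sufficiently small $\eta>0$ and let
$\cK=\{k\in\mathbb{Z}^{\cC}:\zeta(k)<\eta\}$. By Lemma~\ref{lm-poles}
below, for $k\in\cK$ the matrix $\bF(s)$ is singular at exactly one point
$\rho(k)$ near $i\gamma(k)$, and $\rho(0)=0$. Let $h_k$ be the derivative
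at $\rho(k)$ of the eigenvalue of $\bF(s)$ that vanishes there. Define
$\alpha_k=\Res_{s=\rho(k)}L(s)$ and, with $k\ne0$ in $A_k$ and $B_k$,
\[
 C=\Res_{s=0}K(s)-\alpha_0^2,\qquad
 A_k=2\alpha_k\Bigl(\frac1{h_k}-\frac1h\Bigr),\qquad
 B_k=\Res_{s=\rho(k)}K(s)-2\alpha_0\alpha_k.
\]
A primed sum runs over $k\in\cK\setminus\{0\}$.

\begin{thm}\label{thm-main}
For every source there is a $\delta>0$ such that
\begin{equation}\label{main}
 \frac{\mathbb{V}(X_n)}{n}=\frac{\sigma^2}{h^3}\log n+C
 +{\sum}'(A_k\log n+B_k)n^{\rho(k)}
 -\Bigl({\sum}'\alpha_kn^{\rho(k)}\Bigr)^2+O(n^{-\delta}).
\end{equation}
The coefficients are $O(\ee^{-|\gamma(k)|})$ and the series converge
absolutely. If the source is periodic, then $\cK=\mathbb{Z}k_*$,
$\rho(jk_*)=2\pi ij/\omega$ and $A_k=0$, so that
\begin{equation}\label{periodic}
 \mathbb{V}(X_n)=\frac{\sigma^2}{h^3}\,n\log n
 +n\bigl(C+\varpi(\log n)\bigr)+O(n^{1-\delta}),
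\end{equation}
where $\varpi(t)=\sum'B_k\ee^{\rho(k)t}-(\sum'\alpha_k\ee^{\rho(k)t})^2$
has period $\omega$. For a uniform memoryless source the error in
\eqref{periodic} is $O(1)$.
\end{thm}

The last assertion contains \eqref{hfz}. The mean of $\varpi$ is
$-\sum'|\alpha_k|^2$, which we have not absorbed into $C$. For $d=1$, the
constant $C$ is written out in \eqref{Cmem}.

\paragraph{The aperiodic case.}
Let $\bD(s)=\operatorname{diag}(\ee^{s\psi_a})$ and
$F(y)=\boldsymbol\pi\bQ(0)^{-1}\bD(-iy)\bQ(0)\one$. Thus $F(y)$ is a linear
combination of the $d$ exponentials $\ee^{-iy\psi_a}$, and $F\equiv1$ when
$d=1$. For an aperiodic source, define
\begin{equation}\label{Omega}
 \Omega(k)=\bigl|\Gamma(i\gamma(k))F(\gamma(k))\bigr|\,
 \frac{|\kappa(k)|}{\zeta(k)^2},\qquad
 \Omega^*=\limsup_{\gamma(k)\to\infty}\Omega(k)\in[0,\infty].
\end{equation}
Let $R_n$ be any fixed component of
$\mathbb{V}(X_n)/n-\sigma^2h^{-3}\log n-C$.

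\begin{thm}\label{thm-aper}
For every aperiodic source, $R_n=o(\sqrt{\log n})$. Both $\limsup R_n$ and
$-\liminf R_n$ lie between $4\Omega^*/(\ee h^2)$ and
$8d\,\Omega^*/(\ee h^2)$. If $d=1$, both equal $8\Omega^*/(\ee h^2)$. In
particular, $R_n$ converges if and only if $\Omega^*=0$, and $R_n$ is
bounded if and only if $\Omega^*<\infty$.
\end{thm}

For biased bits the criterion takes a familiar form. Let $\|x\|$ denote
the distance from a real number $x$ to the nearest integer.

\begin{thm}\label{thm-bin}
Consider the memoryless source $(p,q)$, with $\xi=\log p/\log q$
irrational. Put
\[
 \Xi=\limsup_{b\to\infty}
 \frac{\exp(-\pi^2b/|\log q|)}{\sqrt b\,\|b\xi\|}.
\]
\begin{itemize}
\item[(i)] We have
$\displaystyle\limsup R_n=-\liminf R_n
=\frac{4|\log(p/q)|}{\pi\ee h\sqrt{|\log q|}}\,\Xi$.
\item[(ii)] $\Xi=0$ for all $p$ outside a set of Hausdorff dimension zero,
and $\Xi$ takes every value in $[0,\infty]$.
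\item[(iii)] Let $g(n)>0$ tend to zero. For all $p$ in a dense $G_\delta$
subset of $(0,1)$, the ratio $R_n/(g(n)\sqrt{\log n})$ is unbounded both
above and below.
\end{itemize}
\end{thm}

Thus neither \eqref{pattern} nor a remainder $O(n)$ holds for all $p$, and
the remainder $o(n\sqrt{\log n})$ cannot be improved.

\paragraph{Sketch of our approach.}
We use the corrected Poissonized variance of \cite{HFZ}, whose correction
term goes back to \cite{JR}. The Laplace transform is replaced by
difference equations for Taylor coefficients and Mellin transforms. These
are normalized by $\bQ$, a product of the kind used for mean values in
\cite{FS,JST}. The nonlinear part of the equation for $D$ grows only
logarithmically. So all multiple poles near the imaginary axis come from
the linear part, which can be solved exactly. The location of the poles
through lattice approximation follows the idea of \cite{FRV}.

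\subsection{Analytic de-Poissonization}

Write $(\sP y)_a(z)=\sum_{e:a\to b}y_b(p_ez)$. An estimate holds \emph{in
sectors} if it holds for $|z|\ge1$, uniformly in
$|\arg z|\le\pi/2-\ve$, for every $\ve>0$. By Cauchy's formula,
$y=O(|z|^A)$ in sectors implies $y^{(j)}=O(|z|^{A-j})$ in sectors.

\begin{definition}
An entire function $y$ is \emph{admissible} if for each $c\in(0,1)$ there
is an $A$ such that
\[
 \ee^zy(z)=O\bigl((1+|z|)^A\ee^{m_c(z)}\bigr),\qquad
 m_c(z)=\max(\Re z,\,c|z|).
\]
\end{definition}

This is a variant of the JS-admissibility of \cite{HFZ}. An admissible
function grows polynomially in sectors. The class is closed under sums,
differentiation and multiplication by polynomials. If $y_1,y_2$ are
admissible, then so is $y_1(uz)y_2(vz)$ for $u,v\ge0$ with $u+v\le1$.

\begin{lmm}\label{lm-transfer}
Let $y$ and $g$ be entire, with $y+y'=\sP y+g$ and $y(0)=0$.
\begin{itemize}
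\item[(i)] If $g$ is admissible, then so is $y$.
\item[(ii)] If $y$ grows polynomially in sectors and $g=O(|z|^{1+\ve})$ in
sectors, then $y=O(|z|^{1+\ve})$ in sectors.
\end{itemize}
\end{lmm}

\begin{proof}
(i) The function $Y=\ee^zy$ satisfies
$Y_a'(z)=\sum_{e:a\to b}\ee^{(1-p_e)z}Y_b(p_ez)+\ee^zg_a(z)$. Let $B(r)$
be the maximum of $|Y_a(z)|\ee^{-m_c(z)}$ over all $a$ and $|z|\le r$. On
each ray, $m_c$ is linear with slope at least $c$. Integrating along rays
gives $B(r)\le c_0B(p_*r)+O((1+r)^A)$ for a constant $c_0$. Hence $B$
grows polynomially.

(ii) Suppose $y=O(|z|^A)$ in sectors, and put $A'=\max(A-1,1+\ve)$. Then
$y=\sP y+O(|z|^{A'})$. Since $\sum_{e:a\to b}p_e^{A'}\le p_*^{\ve}<1$,
induction over the regions $|z|\le p_*^{-j}$ gives $y=O(|z|^{A'})$. Repeat
this step finitely many times.
\end{proof}

We use the following form of the de-Poissonization theorem of Jacquet and
Szpankowski \cite{JS98}; see \cite[\S2.3]{HFZ}. Suppose that $y$ is
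entire, that $y=O(|z|^A)$ in a sector around the positive axis, and that
$\ee^zy(z)=O(\ee^{c|z|})$ outside it for some $c<1$. Then
\begin{equation}\label{PC}
 n![z^n]\ee^zy(z)=y(n)-\frac n2y''(n)+\frac n3y'''(n)
 +\frac{n^2}8y^{(4)}(n)+O(n^{A-3}).
\end{equation}
This applies to every admissible $y$ that is $O(|z|^A)$ in sectors.

\subsection{Generating functions and integral transforms}

\paragraph{Mean and second moment.}
Let $f$ and $f_2$ be the Poisson generating functions of $\mathbb{E}X_n$
and $\mathbb{E}X_n^2$. They are entire, since $X_n\le n^2$. Put
\[
 D=f_2-f^2,\qquad V=D-zf'^2.
\]
If $N$ is Poisson with mean $z$, then $\mathbb{E}X_{N+1}=f+f'$ and
$\mathbb{E}X_{N+1}^2=f_2+f_2'$, and the covariance of $X_N$ and $N$ is
$zf'$. By \eqref{rec}, $X_{N+1}^{(a)}$ is the sum of the independent
variables $X^{(b)}_{N_e}+N_e$, where $N_e$ is Poisson with mean $p_ez$.
Taking the mean and the variance gives
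\begin{align}
 f+f'&=\sP f+z,\label{eqf}\\
 D+D'&=\sP D+z+2z(\sP f)'+f'^2.\label{eqD}
\end{align}
Similarly, the $a$th component of $f_2+f_2'-\sP f_2$ is
\[
 \sum_{\substack{e:a\to b,\ e':a\to b'\\ e\ne e'}}f_b(p_ez)f_{b'}(p_{e'}z)
 +2z(\sP f)_a+2z(\sP f)_a'+z+z^2.
\]
By Lemma~\ref{lm-transfer}(i), first $f$ and then $f_2$ is admissible.

\begin{prop}\label{prop-int}
For $|\arg z|<\pi/2$,
\begin{equation}\label{integrals}
 f'(z)=\frac1{2\pi i}\int_{(1/2)}L(s)z^s\dd s,\qquad
 \frac{D(z)}{z}=\frac1{2\pi i}\int_{(1/2)}K(s)z^s\dd s,
\end{equation}
where $(c)$ denotes the line $\Re s=c$. In sectors, $f'=O(|z|^\ve)$ and
$D=O(|z|^{1+\ve})$. In the strip $-\frac14\le\Re s\le\frac12$, $M$ is
analytic and $M(s)=O(\ee^{-(\pi/2-\ve)|\Im s|})$.
\end{prop}

\begin{proof}
\emph{The mean.} If $y=\sum_{j\ge1}y_j(-z)^{j+1}/(j+1)!$, then
\begin{equation}\label{coef}
 y+y'-\sP y=y_1z+\sum_{j\ge1}\bigl(\bF(j)y_j-y_{j+1}\bigr)
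 \frac{(-z)^{j+1}}{(j+1)!}.
\end{equation}
So \eqref{eqf} gives \eqref{fseries}. If $Y$ is analytic and bounded in
$\Re s\ge\frac12$, then closing the contour to the right gives
\begin{equation}\label{barnes}
 \sum_{j\ge1}Y(j)\frac{(-z)^j}{j!}
 =\frac1{2\pi i}\int_{(1/2)}\Gamma(-s)Y(s)z^s\dd s
 \qquad(|\arg z|<\pi/2).
\end{equation}
The choice $Y(s)=-E(s-1)=-\bF(s)^{-1}E(s)$ yields the formula for $f'$.
Moving the line to $\Re s=\ve$ gives $f'=O(|z|^\ve)$. Then
$D=O(|z|^{1+\ve})$ by \eqref{eqD} and Lemma~\ref{lm-transfer}(ii).

\emph{The linear part of \eqref{eqD}.} We solve
$S+S'=\sP S+z+2z(\sP f)'$ with $S(0)=0$. By \eqref{coef}, the coefficients
of $S$ satisfy $y_1=\one$ and
\[
 y_{j+1}=\bF(j)y_j-2(j+1)\bP(j)E(j-1).
\]
Multiplication by $\bQ(j)$ gives
$\bQ(j)y_{j+1}=\bQ(j-1)y_j-2\beta(j)$. Hence $y_j=y(j)$, where
\[
 \bQ(s-1)y(s)=\bQ(0)\one+2\beta(s)
 +2\sum_{j\ge1}\bigl(\beta(s+j)-\beta(j)\bigr).
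\]
Using $\bP\bF^{-1}=\bF^{-1}-\bI$, we get
\[
 \frac{y(s)}{1+s}=\bF(s)^{-1}\bigl(2\bF(s)^{-1}E(s)+U(s)\bigr).
\]
This is bounded in $\Re s\ge\frac12$, so $S$ is entire. By \eqref{barnes},
\[
 \frac{S(z)}z=\frac1{2\pi i}\int_{(1/2)}
 \bF(s)^{-1}\bigl(2L(s)-\Gamma(-s)U(s)\bigr)z^s\dd s.
\]
In particular, $S=O(|z|^{1+\ve})$ in sectors.

\emph{The nonlinear part.} The function $H=D-S$ satisfies
$H+H'=\sP H+f'^2$. It is $O(z^3)$ at the origin and $O(|z|^{1+\ve})$ in
sectors. So $H^*(s)=\int_0^\infty H(z)z^{-2-s}\dd z$ is analytic for
$0<\Re s<2$. Rotating the ray of integration shows that $H^*$ and $J$ are
$O(\ee^{-(\pi/2-\ve)|\Im s|})$ in closed substrips of their domains; see
\cite[Prop.~5]{FGD}. For $0<\Re s<1$ we have
\begin{equation}\label{Hstar}
 \bF(s)H^*(s)=J(s)-(2+s)H^*(s+1).
\end{equation}
Therefore $Z(s)=\Gamma(2+s)\bQ(s-1)H^*(s)$ satisfies $Z(s)+Z(s+1)=W(s)$.
For $\frac12<\Re s<1$, the residue theorem gives
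\[
 \frac12\int_{-\infty}^\infty\frac{W(s-\frac12+iy)}{\cosh\pi y}\dd y
 =\frac1{2\pi i}\Bigl(\int_{(\Re s-1/2)}-\int_{(\Re s+1/2)}\Bigr)
 \frac{\pi Z(u)}{\sin\pi(s-u)}\dd u=Z(s).
\]
Thus $M=\bF H^*$ there. By analytic continuation, $M$ equals the right
side of \eqref{Hstar} for $-\frac12<\Re s<1$. This proves the bound for
$M$. Mellin inversion of $H^*=\bF^{-1}M$ completes the formula for $D$.
\end{proof}

\begin{prop}\label{prop-dep}
For every source,
\[
 \mathbb{V}(X_n)=V(n)-\frac n2V''(n)-\frac{n^2}2f''(n)^2+O(n^{-1+\ve}).
\]
In particular, $\mathbb{V}(X_n)=V(n)+O(n^\ve)$.
\end{prop}

\begin{proof}
The formula is that of \cite{HFZ} for the symmetric case, and the
calculation is the same. Let $\mathcal{D}y$ denote the four main terms of
\eqref{PC}. Apply \eqref{PC} to $f$ with $A=1+\ve$, and to
$f_2=V+f^2+zf'^2$ with $A=2+\ve$. Both $f^{(j)}(n)$ and $V^{(j)}(n)$ are
$O(n^{1-j+\ve})$. Up to $O(n^{-1+\ve})$, we therefore have
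$\mathbb{V}(X_n)=\mathcal{D}f_2-(\mathcal{D}f)^2$ and
\begin{align*}
 \mathcal{D}V&=V-\tfrac n2V'',\\
 \mathcal{D}(f^2)-(\mathcal{D}f)^2
 &=-nf'^2+2nf'f''+n^2f'f'''+\tfrac{n^2}2f''^2,\\
 \mathcal{D}(zf'^2)&=nf'^2-2nf'f''-n^2f'f'''-n^2f''^2.
\end{align*}
Add the three lines.
\end{proof}

\subsection{The poles near the imaginary axis}

For a function $x$ on the edges, let $\bT(x)$ be the matrix with entries
$\sum_{e\text{ from }a\text{ to }b}p_e\ee^{-x_e}$. Then
\[
 \bP(s)=\bD(s)\bT(s\bar\ell)\bD(s)^{-1}.
\]
The eigenvalue $1$ of $\bT(0)$ is simple. For small complex $x$ it extends
to an analytic eigenvalue $\lambda(x)$ with analytic projection $\bPi(x)$,
and
\[
 (\bI-\bT(x))^{-1}=\frac{\bPi(x)}{1-\lambda(x)}+\bR(x).
\]
Here $\bR$ is analytic, $\bR\bPi=\bPi\bR=0$ and
$\bPi(0)=\one\boldsymbol\pi$. Moreover,
\begin{equation}\label{lambda}
 \log\lambda(x)=-\langle x\rangle+\tfrac12\Cov(x,x)+O(\|x\|^3),
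\end{equation}
with $\Cov$ extended bilinearly. Indeed, $\bT(x)$ is similar to
$\ee^{-\langle x\rangle}\bT(x^\circ)$. Since
$\bT(x^\circ)\one=\one+O(\|x\|^2)$, the eigenvector of $\bT(x^\circ)$ can
be taken as $\one+O(\|x\|^2)$. Hence
$\lambda(x^\circ)=\boldsymbol\pi\bT(x^\circ)\one+O(\|x\|^3)$, which gives
\eqref{lambda}.

\begin{lmm}\label{lm-poles}
Choose $r\in(0,\frac14)$, and then $\eta$, sufficiently small. The discs
$|s-i\gamma(k)|\le r$, $k\in\cK$, are disjoint. In such a disc, put
$x=i\theta(k)+(s-i\gamma(k))\bar\ell$ and $\varphi_k(s)=1-\lambda(x)$.
Then
\begin{equation}\label{local}
 \bF(s)^{-1}=\bD(s)\Bigl(\frac{\bPi(x)}{\varphi_k(s)}+\bR(x)\Bigr)
 \bD(s)^{-1}.
\end{equation}
The function $\varphi_k$ has one zero $\rho=\rho(k)$ in the disc, and
$|\varphi_k(s)|\ge h|s-\rho|/2$. Omitting the argument $k$, we have,
uniformly in $k$,
\begin{equation}\label{rho}
 \rho=i\gamma-\frac{\zeta^2}{2h}+O(\zeta^3),\qquad
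 \Re\rho\le-\frac{\zeta^2}{4h},\qquad
 h_k=\varphi_k'(\rho)=h-i\kappa+O(\zeta^2).
\end{equation}
For some $\delta\in(0,r/8)$, the matrix $\bF(s)^{-1}$ is bounded on the
part of $\Re s\ge-4\delta$ that lies outside the discs.
\end{lmm}

\begin{proof}
For distinct $k,k'\in\cK$, the identity
$2\pi(k-k')=(\gamma(k)-\gamma(k'))\bar\ell+O(\eta)$ bounds
$|\gamma(k)-\gamma(k')|$ from below. So the discs are disjoint. Formula
\eqref{local} holds because $s\bar\ell=x+2\pi ik$.

Put $w=s-i\gamma$. By \eqref{lambda},
\[
 \log\lambda(x)=-hw-\tfrac12\zeta^2+i\kappa w+\tfrac12\sigma^2w^2
 +O((\zeta+|w|)^3).
\]
Hence $|\varphi_k'-h|\le h/2$ in the disc, and
$\varphi_k(i\gamma)=O(\zeta^2)$. Rouch\'e's theorem gives a unique zero,
at which $w=O(\zeta^2)$. The lower bound for $|\varphi_k|$ follows from
the bound for $\varphi_k'-h$. The expansion and its derivative give
\eqref{rho}.

For the last assertion, let $y\in\mathbb{R}^{\cC}$ and suppose that
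$\bT(iy)v=v$ with $v\ne0$. Consider a coordinate of $v$ of maximal modulus
and use irreducibility. This gives $v_a=\ee^{-iy_e}v_b$ on every edge
$e:a\to b$. The tree edges make $v$ constant, so
$y\in2\pi\mathbb{Z}^{\cC}$.

Now let $s$ be outside the discs, with $|\Re s|\le r/2$. If
$y=(\Im s)\bar\ell-2\pi k$, then
\[
 \Im s-\gamma(k)=\langle y\rangle/h,\qquad
 \theta(k)=y-\langle y\rangle\bar\ell/h.
\]
So $\|y\|$ is bounded below, uniformly in $s$ and $k$, since otherwise $s$
would lie in one of the discs. By compactness of the torus
$\mathbb{R}^{\cC}/2\pi\mathbb{Z}^{\cC}$, the matrix $\bF(s)^{-1}$ is
bounded for such $s$ when $|\Re s|\le4\delta$ and $\delta$ is small. For
$\Re s\ge4\delta$, use the Neumann series.
\end{proof}

\subsection{Variance of the path-length}

We now prove Theorem~\ref{thm-main}. Put $t=\log z$.

\paragraph{Shifting the contour.}
Move the integrals \eqref{integrals} to the line $\Re s=-3\delta$. Where
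this line passes within $\delta/2$ of some $\rho(k)$, follow an arc of the
circle $|s-\rho(k)|=\delta/2$ instead. The new path lies in
$-4\delta\le\Re s\le-2\delta$. By Lemma~\ref{lm-poles} and
Proposition~\ref{prop-int}, $L$ and $K$ are
$O(\ee^{-(\pi/2-\ve)|\Im s|})$ on this path, between the discs, and on
their boundary circles.

The shift is therefore justified, and the new integrals are
$O(|z|^{-2\delta})$ in sectors. By Cauchy's formula, the polar
coefficients at $\rho(k)$ are $O(\ee^{-(\pi/2-\ve)|\gamma(k)|})$. Including
also those $\rho(k)$ that lie to the left of the path changes the sum of
residues by $O(|z|^{-2\delta}(1+|t|))$.

\paragraph{The residues.}
Let $k\ne0$. By \eqref{local}, $L$ has at most a simple pole at $\rho(k)$.
The coefficient of $(s-\rho(k))^{-2}$ in $K$ comes from $2\bF^{-1}L$ and
equals $2\alpha_k/h_k$.

At the origin, put $\varphi=\varphi_0$. Then
\[
 \frac1{\varphi(s)}=\frac1{hs}+\frac{\sigma^2+h^2}{2h^2}+O(s),\qquad
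 L(s)=\frac1{hs^2}+\frac{\alpha_0}s+O(1).
\]
Since $\bR(0)\one=0$, formula \eqref{local} gives
$\bF^{-1}L=L/\varphi+O(1/s)$. Since $U(0)=-\one$, we also have
$-\Gamma(-s)\bF^{-1}U=-1/(hs^2)+O(1/s)$. Hence
\[
 K(s)=\frac2{h^2s^3}
 +\Bigl(\frac{2\alpha_0}h+\frac{\sigma^2}{h^3}\Bigr)\frac1{s^2}+O(1/s).
\]
Up to $O(|z|^{-2\delta}(1+|t|))$ in sectors, we obtain
\begin{align*}
 f'(z)&=\frac th+\alpha_0+{\sum}'\alpha_kz^{\rho(k)},\\
 \frac{D(z)}z&=\frac{t^2}{h^2}
 +\Bigl(\frac{2\alpha_0}h+\frac{\sigma^2}{h^3}\Bigr)t+\Res_{s=0}K
 +{\sum}'\Bigl(\frac{2\alpha_k}{h_k}\,t+\Res_{s=\rho(k)}K\Bigr)z^{\rho(k)}.
\end{align*}
Subtract the square of the first line from the second. This shows that
$V(z)/z$ equals the right side of \eqref{main}, with $z$ in place of $n$,
in sectors. Proposition~\ref{prop-dep} then gives \eqref{main}.

\paragraph{Periodic sources.}
The map $k\mapsto\theta(k)$ is, up to a constant factor, a projection
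along the rational direction $k_*$. Its image is therefore discrete. For
small $\eta$ we get $\cK=\mathbb{Z}k_*$ and $\zeta=\kappa=0$ on $\cK$. Now
\eqref{rho} gives $\rho(jk_*)=2\pi ij/\omega$ and $h_k=h$, which proves
\eqref{periodic}.

Finally, take the uniform memoryless source on $m$ letters. Then
$f'(z/m)=f'(z)+f''(z)-1$, and \eqref{eqD} becomes
\[
 V(z)+V'(z)=mV(z/m)+zf''(z)^2.
\]
The expansions above give $V'=O(1)$, $V''=O(1/|z|)$ and $f''=O(1/|z|)$ in
sectors. The remainder $G(z)=V(z)-z(C+\varpi(\log z))$ is
$O(z^{1-\delta})$, and it satisfies $G(z)-mG(z/m)=O(1)$. Hence
\[
 G(z)=-\sum_{j\ge1}m^{-j}\bigl(G(m^jz)-mG(m^{j-1}z)\bigr)=O(1).
\]
Proposition~\ref{prop-dep} gives the error $O(1)$. This completes the
proof of Theorem~\ref{thm-main}.\qed

\section{Aperiodic sources}\label{sec-aper}

In this section the source is aperiodic and the initial state $a$ is
fixed. We have $\Re\rho(k)<0$ for $k\ne0$. By \eqref{main} and dominated
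convergence,
\begin{equation}\label{Theta}
 R_n=\Theta(\log n)+o(1),\qquad \Theta(t)=t{\sum}'A_k\ee^{\rho(k)t}.
\end{equation}
By \eqref{local}, \eqref{rho} and Stirling's formula,
\begin{equation}\label{Abound}
 A_k=O\bigl(\zeta(k)\ee^{-\pi|\gamma(k)|/2}\bigr).
\end{equation}
Therefore
\[
 \frac{\Theta(t)}{\sqrt t}=O\Bigl({\sum}'\ee^{-\pi|\gamma|/2}\,
 \zeta\sqrt t\,\ee^{-\zeta^2t/(4h)}\Bigr)=o(1),
\]
again by dominated convergence. This is the first assertion of
Theorem~\ref{thm-aper}.

\subsection{The local form of the additional term}

Only a few poles matter at any given time. Put
\[
 \cK_t=\{k\in\mathbb{Z}^{\cC}:0<\gamma(k)\le\log t,\ \zeta(k)\le t^{-1/4}\},
 \qquad x_k=\frac{\zeta(k)^2t}{2h}.
\]

\begin{lmm}\label{lm-local}
For large $t$, the set $\cK_t$ is either empty or consists of the first
few positive multiples of one primitive vector $k_0=k_0(t)$, and
$\gamma(k_0)\to\infty$ as $t\to\infty$. There are real phases
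$\vartheta_k$ such that, uniformly for $0\le\tau\le1$,
\begin{equation}\label{trig}
 \Theta(t+\tau)=\frac8{h^2}\sum_{k\in\cK_t}\Omega(k)\,x_k\ee^{-x_k}
 \sin\bigl(\gamma(k)(t+\tau)+\vartheta_k\bigr)+o(1).
\end{equation}
Moreover,
\begin{equation}\label{tail}
 \sum_{j>d}\Omega(jk_0)=o(1)\max_{1\le j\le d}\Omega(jk_0).
\end{equation}
\end{lmm}

\begin{proof}
Let $k,k'\in\cK_t$. Since $2\pi k=\gamma(k)\bar\ell-\theta(k)$, the
$2\times2$ minors of the pair $(k,k')$ are $O(t^{-1/4}\log t)$. They are
integers, so they vanish, and $k,k'$ are proportional. The stated form of
$\cK_t$ follows from the linearity of $\gamma$ and $\theta$. Only finitely
many $k\in\cK$ have $\gamma(k)$ in a given bounded interval, and each
nonzero one has $\zeta(k)>0$. Hence $\gamma(k_0)\to\infty$. In particular,
\begin{equation}\label{small}
 \sum_{k\in\cK_t}|\Gamma(i\gamma(k))|\to0.
\end{equation}

The terms of $\Theta$ indexed by $k$ and $-k$ are complex conjugates. By
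\eqref{Abound}, those with $|\gamma|>\log t$ contribute $O(t^{1-\pi/2})$.
Those with $\zeta>t^{-1/4}$ contribute $O(t\ee^{-\sqrt t/(4h)})$. So only
$\pm\cK_t$ remains.

Let $k\in\cK_t$. For $j\ge1$, the matrix
$\bD(i\gamma)^{-1}\bP(\rho+j)\bD(i\gamma)$ is obtained from $\bP(j)$ by
multiplying the term of each edge $e$ by
$p_e^{\rho-i\gamma}\ee^{-i\theta_e}=1+O(\zeta)$. Consequently,
\[
 \bQ(\rho)^{-1}=\bD(i\gamma)\bQ(0)^{-1}\bD(-i\gamma)+O(\zeta).
\]
At $s=\rho$ we also have $\bPi(x)=\one\boldsymbol\pi+O(\zeta)$ and
$\bD(\rho)=\bD(i\gamma)+O(\zeta^2)$. Finally,
$\Gamma(-\rho)=\Gamma(-i\gamma)(1+O(\zeta))$, because
$\zeta\log\gamma=O(1)$. By \eqref{local} and \eqref{rho}, the $a$th
components of $\alpha_k$ and $A_k$ are
\begin{align*}
 \alpha_k&=-\frac{\Gamma(-i\gamma)}h
 \bigl(\ee^{i\gamma\psi_a}F(\gamma)+O(\zeta)\bigr),\\
 A_k&=-\frac{2i\,\Gamma(-i\gamma)}{h^3}
 \bigl(\kappa\,\ee^{i\gamma\psi_a}F(\gamma)+O(\zeta^2)\bigr).
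\end{align*}
Furthermore,
\[
 (t+\tau)\ee^{\rho(t+\tau)}=\ee^{i\gamma(t+\tau)}
 \Bigl(t\ee^{-x_k}+O\bigl((1+x_k+\zeta^3t^2)\ee^{-x_k/2}\bigr)\Bigr).
\]
Multiply the last two formulas and use $\kappa=O(\zeta)$ and
$t=2hx_k/\zeta^2$. The error is $O(|\Gamma(i\gamma)|)$. Twice the real
part of the main term is
\[
 \frac8{h^2}\,\frac{\kappa}{\zeta^2}\,x_k\ee^{-x_k}\,
 \Im\bigl(\Gamma(-i\gamma)F(\gamma)\ee^{i\gamma(t+\tau+\psi_a)}\bigr).
\]
With \eqref{small}, this proves \eqref{trig}.

For \eqref{tail}, let $\gamma=\gamma(k_0)$. The sequence $F(j\gamma)$
satisfies the linear recurrence with characteristic polynomial
$\prod_b(X-\ee^{-i\gamma\psi_b})$. The absolute values of its coefficients
sum to at most $2^d$. So
$|F(j\gamma)|\le2^{dj}\max_{1\le l\le d}|F(l\gamma)|$ for $j\ge1$. Also
\[
 \Omega(jk_0)=\frac{|\Gamma(ij\gamma)F(j\gamma)|}{j}\cdot
 \frac{|\kappa(k_0)|}{\zeta(k_0)^2},\qquad
 |\Gamma(iy)|^2=\frac{\pi}{y\sinh\pi y}.
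\]
For $j>d$, these give
$\Omega(jk_0)\le2^{dj}\ee^{-\pi(j-d)\gamma/2}\max_{l\le d}\Omega(lk_0)$.
Sum over $j$ and use $\gamma\to\infty$.
\end{proof}

\subsection{The amplitude of the oscillation}

We complete the proof of Theorem~\ref{thm-aper}. We have
$\Theta'(t)=O(t)$, and near $t$ the numbers $\log n$ are $O(\ee^{-t})$
apart. So in \eqref{Theta} we may replace $\log n$ by a real variable.

\paragraph{Upper bound.}
Since $x\ee^{-x}\le1/\ee$, formulas \eqref{trig} and \eqref{tail} give
$\limsup|\Theta(t)|\le8d\,\Omega^*/(\ee h^2)$.

\paragraph{Lower bound.}
Take a sequence of vectors $k$ with $\gamma(k)\to\infty$ and $\Omega(k)$
bounded away from zero. Since $|\kappa|\le\sigma\zeta$, we have
$\zeta(k)=O(\ee^{-\pi\gamma(k)/2})$. Put $t=2h/\zeta(k)^2$. Then $x_k=1$,
and eventually $k\in\cK_t$.

The main term of \eqref{trig} is a trigonometric polynomial in $\tau$ with
mean zero and period $2\pi/\gamma(k_0)\le1$. Average it over one period
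against the nonnegative weights
$1\pm\sin(\gamma(k)(t+\tau)+\vartheta_k)$. By orthogonality, for each
choice of sign,
\begin{equation}\label{lower}
 \max_{0\le\tau\le1}\bigl(\pm\Theta(t+\tau)\bigr)
 \ge\frac{4\,\Omega(k)}{\ee h^2}-o(1).
\end{equation}
If $\Omega^*>0$, let $\Omega(k)\to\Omega^*$ to obtain the lower bound of
the theorem.

\paragraph{The case $d=1$.}
Here $F\equiv1$, so $\Omega(jk_0)\le\Omega(k_0)$ for all $j\ge1$. In the
preceding argument we may therefore replace $k$ by $k_0$ and take
$t=2h/\zeta(k_0)^2$. By \eqref{tail}, formula \eqref{trig} becomes
\[
 \Theta(t+\tau)=\frac{8\,\Omega(k_0)}{\ee h^2}
 \bigl(\sin(\gamma(k_0)(t+\tau)+\vartheta_{k_0})+o(1)\bigr)+o(1).
\]
So the upper bound is attained with both signs.\qed

\subsection{Diophantine sources}

Under a polynomial Diophantine condition, the error has the
stretched-exponential form found in \cite{FRV} for mean values.

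\begin{prop}\label{prop-dio}
Suppose that there are $e,e'\in\cC$ and $c,\nu>0$ such that
$|u\bar\ell_e-v\bar\ell_{e'}|\ge c(|u|+|v|)^{-\nu}$ for all integer pairs
$(u,v)\ne(0,0)$. Then, for some $c'>0$,
\[
 R_n=O\bigl(\exp(-c'(\log n)^{1/(2\nu+1)})\bigr).
\]
The hypothesis holds for every aperiodic source with algebraic $p_e$.
\end{prop}

\begin{proof}
We have
$2\pi(k_{e'}\bar\ell_e-k_e\bar\ell_{e'})
=\theta_e\bar\ell_{e'}-\theta_{e'}\bar\ell_e$. For $k\in\cK$ with
$|\gamma|$ large, the pair $(k_e,k_{e'})$ is nonzero and of size
$O(|\gamma|)$. Hence $\zeta\ge c_1|\gamma|^{-\nu}$ on $\cK\setminus\{0\}$
for some $c_1>0$. With $t=\log n$, each term of the series in \eqref{main}
is $O(t\exp(-|\gamma|-c_2t|\gamma|^{-2\nu}))$. The estimate follows from
$|\gamma|/2+c_2t|\gamma|^{-2\nu}\ge c_3t^{1/(2\nu+1)}$.

If the $p_e$ are algebraic, the $\bar\ell_e$ are logarithms of positive
algebraic numbers. By aperiodicity, two of them are linearly independent
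over $\mathbb{Q}$. For two such logarithms, the hypothesis is the
Gelfond--Baker inequality \cite[Thm.~3.1]{Baker}.
\end{proof}

\section{Memoryless sources}\label{sec-mem}

\subsection{The constant}

Let $d=1$, $\varphi(s)=1-\sum_ep_e^{1+s}$ and $\mu_j=\sum_ep_e\ell_e^j$.
Then $E(s)=\prod_{j\ge1}\varphi(j)/\varphi(j+s)$, and
\begin{align*}
 \log\bigl(\Gamma(1-s)E(s)\bigr)&=c_1s+\tfrac12c_2s^2+O(s^3),\\
 \log\frac{hs}{\varphi(s)}&=\frac{\mu_2}{2h}\,s
 +\Bigl(\frac{\mu_2^2}{8h^2}-\frac{\mu_3}{6h}\Bigr)s^2+O(s^3),
\end{align*}
where
\[
 c_1=-\Gamma'(1)-\sum_{j\ge1}(\log\varphi)'(j),\qquad
 c_2=\frac{\pi^2}6-\sum_{j\ge1}(\log\varphi)''(j).
\]
Substitution in the definition of $C$ gives
\begin{equation}\label{Cmem}
\begin{split}
 C&=\frac{\sigma^2}{h^3}\Bigl(c_1+\frac{\mu_2}{2h}\Bigr)
 +\frac1{h^2}\Bigl(c_2+\frac{3\mu_2^2}{4h^2}-\frac{2\mu_3}{3h}\Bigr)\\
 &\quad+\frac1h\Bigl(M(0)-1+2\sum_{j\ge1}\Bigl(\frac1{\varphi(j)}-1
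 -\frac{(j+1)\varphi'(j)}{\varphi(j)^2}\Bigr)\Bigr).
\end{split}
\end{equation}
For unbiased bits, $M(0)\approx3.060$ and $C\approx0.266$, as it should
be.

\subsection{Biased bits}

\begin{proof}[Proof of Theorem~\ref{thm-bin}]
(i) Let $\ell_1=|\log p|$, $\ell_2=|\log q|$ and $k=(a,b)$. From
$p\theta_1+q\theta_2=0$ we get
$\theta_1-\theta_2=2\pi\ell_2(b\xi-a)/h$. Hence
$\zeta=\sqrt{pq}\,|\theta_1-\theta_2|$, $|\kappa|=\sigma\zeta$ and
\begin{equation}\label{Obin}
 \Omega(k)=\frac{\sigma|\Gamma(i\gamma)|}{\zeta}
 =\frac{h|\log(p/q)|}{2\pi\ell_2}\cdot
 \frac{|\Gamma(i\gamma)|}{|b\xi-a|}.
\end{equation}
Only pairs with $|b\xi-a|\to0$ affect $\Omega^*$ or $\Xi$. For these,
$\gamma=2\pi b/\ell_2+o(1)$, and so
$|\Gamma(i\gamma)|\sim\sqrt{\ell_2/b}\,\ee^{-\pi^2b/\ell_2}$. Now apply
Theorem~\ref{thm-aper}.

(ii) The map $p\mapsto\xi$ is a diffeomorphism of $(0,1)$ onto
$(0,\infty)$. If $\Xi>0$, then $\xi$ is a Liouville number, and these
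numbers form a set of Hausdorff dimension zero.

Given $\Xi_0\in(0,\infty)$, regard $\ell_2$ as a function of $\xi$ and
build the continued fraction of $\xi>1$ recursively. After the convergent
$a_j/b_j$, take the partial quotient
\[
 \bigl\lceil\Xi_0b_j^{-1/2}\exp(\pi^2b_j/\ell_2(a_j/b_j))\bigr\rceil.
\]
These quotients tend to infinity, and $b_j|\xi-a_j/b_j|\to0$. Therefore
\[
 \|b_j\xi\|^{-1}\sim b_{j+1}\sim
 \Xi_0\sqrt{b_j}\exp(\pi^2b_j/\ell_2(\xi)).
\]
By Legendre's theorem, $\|b\xi\|<1/(2b)$ forces $b=lb_j$ and
$\|b\xi\|=l\|b_j\xi\|$ for some $l$ and $j$. So the upper limit defining
$\Xi$ is attained along the $b_j$, and $\Xi=\Xi_0$. The value $\infty$ is
taken on the set constructed next.

(iii) Choose $0<\eta_b\le\ee^{-b^2}$ so small that $g(n)\le\ee^{-b^2}$
whenever $\log n\ge1/\eta_b$. The irrational $\xi>0$ with
$\|b\xi\|<\eta_b$ for infinitely many $b$ form a dense $G_\delta$ set. For
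such a $\xi$, take the corresponding vectors $k=(a,b)$. Then
$\zeta\asymp\|b\xi\|$, $\gamma=O(b)$ and $\Omega(k)\to\infty$.

By \eqref{lower} and \eqref{Obin}, for each sign there are integers $n$
with $\log n=2h/\zeta^2+O(1)$ and
\[
 \pm R_n\ge c\,|\Gamma(i\gamma)|\sqrt{\log n}
 \ge\ee^{-O(b)}\sqrt{\log n}.
\]
For large $b$ we have $\log n\ge1/\eta_b$, and so $g(n)\le\ee^{-b^2}$.
The assertion follows.
\end{proof}

\subsection{Unbiased bits}

We return to \eqref{hfz}. Let $Q_j=\prod_{1\le l\le j}(1-2^{-l})$ and
$\chi_k=2k\pi i/\log2$, where $k$ is now an integer. Hwang, Fuchs and
Zacharovas \cite[\S2.2]{HFZ} show that the $k$th Fourier coefficient of
$C_{kps}+\varpi_{kps}$ is
\begin{equation}\label{triple}
 \frac{Q_\infty}{\log2}\sum_{j,u,v\ge0}
 \frac{(-1)^j2^{-\binom{j+1}2}}{Q_jQ_uQ_v2^{u+v}}\,
 \Lambda_k(2^{-j-u}+2^{-j-v}).
\end{equation}
Here $\Lambda_0(x)=(x-1-\log x)/(x-1)^2$ and, for $k\ne0$,
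\[
 \Lambda_k(x)=\Gamma(-1-\chi_k)\,
 \frac{1-x^{\chi_k}(1+\chi_k(1-x))}{(x-1)^2},
\]
both extended to $x=1$ by continuity. One of the three summations can be
carried out.

\begin{prop}
Write $x=2^{-a}+2^{-b}$, and omit the term $a=b=1$ from the sums below.
Then
\[
 C_{kps}=\frac{Q_\infty}{\log2}\sum_{a,b\ge0}\frac{2^{-ab}}{Q_aQ_b}
 \Bigl(1-\frac{\log x}{x-1}\Bigr)=0.26600\ldots,
\]
and for $k\ne0$ the $k$th Fourier coefficient of $\varpi_{kps}$ is
\[
 \frac{Q_\infty\Gamma(-1-\chi_k)}{\log2}\sum_{a,b\ge0}\frac{2^{-ab}}{Q_aQ_b}
 \Bigl(\chi_kx^{\chi_k}-\frac{x^{\chi_k}-1}{x-1}\Bigr).
\]
\end{prop}

\begin{proof}
The series \eqref{triple} converges absolutely. Let $w_{a,b}$ be the sum
of its weights over $j+u=a$ and $j+v=b$. Put $q=1/2$ and
$(y)_a=\prod_{0\le l<a}(1-q^ly)$. Euler's identities and the $q$-binomial
theorem \cite[\S1.3]{GR} give
\[
 \sum_{a,b\ge0}w_{a,b}X^aY^b=\frac{(qXY)_\infty}{(qX)_\infty(qY)_\infty}
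 =\sum_{a\ge0}\frac{(qX)^a}{Q_a}\cdot\frac{(Y)_a}{(qY)_\infty}
 =\sum_{a\ge0}\frac{(qX)^a}{Q_a}\cdot\frac{1-Y}{(q^aY)_\infty}.
\]
Since $1/(y)_\infty=\sum_by^b/Q_b$, we find
$w_{a,b}=q^{ab}(q^a+q^b-1)/(Q_aQ_b)$. This vanishes for $a=b=1$. Multiply
by $\Lambda_k(x)$ and sum.
\end{proof}

\section{Conclusions and extensions}

The expansion \eqref{main} gives the variance of the path-length up to
$O(n^{1-\delta})$ for all the sources considered here. The pattern
\eqref{pattern} holds exactly for the periodic sources and for the
aperiodic ones with $\Omega^*=0$. Its failure for the other sources does
not affect the leading term or the known central limit theorems.

\paragraph{Sources with linear variance.}
By Theorems~\ref{thm-main} and~\ref{thm-aper}, the variance is $O(n)$ if
and only if $\sigma=0$, that is, if and only if $\ell-h$ is a coboundary.
For all these sources, \eqref{periodic} has the same form as the symmetric
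result \eqref{hfz}, with error $O(n^{1-\delta})$.

\paragraph{What is not covered.}
For $d\ge2$, Theorem~\ref{thm-aper} decides whether $R_n$ converges and
whether it is bounded, but it gives the amplitude only within a factor
$2d$. We have excluded deterministic transitions, for which the product
$\bQ$ needs a different normalization. We have also not treated bucket
DSTs, for which the difference equations above have higher order.

\end{document}
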